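# A short proof of the Letzter–Wang theorem on $q$-commutative power series rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Letzter and Wang proved that the prime spectrum of $R=k_q[[x_1,\dots,x_n]]$ is normally separated and that linked primes are conjugate under canonical automorphisms. We deduce both statements from one stronger fact: for any ideals $A\subsetneq B$ of $R$, some $y\in B\setminus A$ commutes with $R$ modulo $A$ exactly as a monomial does. The proof needs only Dickson's lemma and division of power series. As by-products, we obtain short proofs that $\operatorname{Spec}R$ is stratified by commutative noetherian spectra and that $R$ is catenary.

## 1. Introduction

Let $k$ be any field, and let $q_{ij}\in k^\times$ satisfy $q_{ii}=1$ and $q_{ij}q_{ji}=1$. Let $R=k_q[[x_1,\dots,x_n]]$ be the ring of formal series $\sum_{s\in\mathbb N^n}c_sx^s$, where $x^s=x_1^{s_1}\cdots x_n^{s_n}$ and $x_ix_j=q_{ij}x_jx_i$. Let $G$ be the group of automorphisms of $R$ generated by the maps $r\mapsto x_irx_i^{-1}$. "Ideal" means two-sided ideal.

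An element $y$ is *normal modulo* an ideal $A$ if $yR+A=Ry+A$. The spectrum is *normally separated* if, for all primes $P\subsetneq Q$, some $y\in Q\setminus P$ is normal modulo $P$. There is a *link* $P\rightsquigarrow Q$ between primes if, for some ideal $A$ with $PQ\subseteq A\subsetneq P\cap Q$, the bimodule $(P\cap Q)/A$ is torsionfree as a left $R/P$-module and as a right $R/Q$-module.

**Theorem A** (Letzter–Wang [LW, Theorem 4.5]).

1. *$\operatorname{Spec}R$ is normally separated. Consequently $R$ satisfies the strong second layer condition.*
2. *If $P\rightsquigarrow Q$, then $\tau(P)=Q$ for some $\tau\in G$. Consequently the Goldie rank of $R/P$ is constant on each clique, that is, on each connected component of the graph of links.*

### Previous work

The only earlier proof I know is the original one. It has four stages:

- The theory of Zariskian filtrations shows that ideals of $R$ are closed.
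- A limiting argument shows that ideals of the Laurent series ring are centrally generated [LW, Lemma 3.11].
- The spectrum is stratified, and normal separation is checked on the strata.
- Links are carried through quotients and localizations, using [GW, 12.15] and a result of Brown and Goodearl [BG, 2.7].

The sequel [LWW] uses the central generation lemma to study the root of unity case. The work closest to ours in method is that of Woods [W]. He develops Gröbner bases for iterated local skew power series rings, and uses them to prove polynormality for such rings of rank two over $\mathbb F_p$.

### What is new

We replace all four stages by a direct proof of the following statement, in which no ideal is assumed prime.

**Theorem B.** *For any ideals $A\subsetneq B$ of $R$, there are $y\in B\setminus A$ and $\tau\in G$ such that*
$$yr\equiv\tau(r)\,y\pmod A\qquad\text{for all }r\in R.$$

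Both parts of Theorem A follow in a few lines. The proof uses no Laurent series, centres, localization, stratification, filtered ring theory or results on the behaviour of links.

Theorem B also gives more than [LW]. Applying it repeatedly shows that $R$ is *polynormal*: every ideal has a finite sequence of generators, each normal modulo the ideal generated by its predecessors.

Section 2 contains the whole proof of Theorems A and B. Sections 3 and 4 are not needed for it. They recover the other principal results of [LW] by the same method.

Two classical ideas are used. The first is the reduced standard basis of Hironaka [H] and Grauert [Gr], whose existence we reprove as Lemma 1. The second comes from quantum tori (see [MP], [GL1]), where one takes an element of an ideal with the fewest terms and observes that a twisted commutator has fewer. The terms of a power series cannot be counted in this way, and reduced elements serve as the substitute.

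## 2. The proof

Put $\sigma(s,t)=\prod_{i,j}q_{ij}^{s_it_j}$. This is an alternating bicharacter on $\mathbb Z^n$, and $x^sx^t=\sigma(s,t)x^tx^s$. Let $\tau_s$ be the automorphism of $R$ that multiplies the coefficient of each $x^t$ by $\sigma(s,t)$. Then $G=\{\tau_s:s\in\mathbb Z^n\}$, and $x^sr=\tau_s(r)x^s$ for $s\in\mathbb N^n$. A *monomial* is a nonzero scalar multiple of some $x^s$.

Order $\mathbb N^n$ by total degree and then lexicographically. This order is compatible with addition, and each element has finitely many predecessors. The *exponents* of $f=\sum c_sx^s$ are the $s$ with $c_s\neq0$. If $f\ne0$, let $\nu(f)$ be its least exponent. For a left ideal $C$, put
$$E(C)=\{\nu(f):0\neq f\in C\}.$$
By definition,

$$\text{an element of $C$ with no exponent in $E(C)$ is zero.}\tag{$*$}$$

Call a nonzero $g\in C$ *reduced* (for $C$) if $\nu(g)$ is its only exponent in $E(C)$.

**Lemma 1.** *Every left ideal $C$ is generated by finitely many reduced elements.*

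*Proof.* We have $E(C)+\mathbb N^n=E(C)$. Dickson's lemma says that a subset of $\mathbb N^n$ has finitely many componentwise minimal elements. So there are $f_1,\dots,f_m\in C$, with least exponents $s_1,\dots,s_m$, such that $E(C)=\bigcup_j(s_j+\mathbb N^n)$.

Given $f\in R$, run through the $t\in E(C)$ in increasing order. At step $t$, cancel the $x^t$-term of the current series by subtracting a scalar multiple of some $x^{t-s_j}f_j$ with $t-s_j\in\mathbb N^n$. This leaves earlier terms unchanged, so the process converges coefficientwise and gives
$$f=\sum_j r_jf_j+\rho(f),$$
where $r_j\in R$ and $\rho(f)$ has no exponent in $E(C)$. If $f\in C$, then $\rho(f)=0$ by $(*)$. Thus any elements of $C$ with least exponents $s_1,\dots,s_m$ generate $C$.

Now $g_j=x^{s_j}-\rho(x^{s_j})$ lies in $C$, and $s_j$ is its only exponent in $E(C)$. Hence $\nu(g_j)=s_j$, and the $g_j$ are reduced generators. ∎

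In particular $R$ is left noetherian. It is also right noetherian, because $R^{\mathrm{op}}$ is a ring of the same kind.

**Proof of Theorem B.** For a monomial $u$, consider the left ideal $(B:u)=\{r\in R:ru\in B\}$. Among the monomials $u$ with $B\cap Ru\not\subseteq A$, which include $u=1$, choose one for which $C=(B:u)$ is maximal. Since $Cu=B\cap Ru\not\subseteq A$, Lemma 1 gives a reduced element $g=\sum c_tx^t$ of $C$ with
$$y:=gu\in B\setminus A .$$
Put $\tau=\tau_{\nu(y)}$. Each variable $x_i$ falls under one of two cases.

*Case 1: $B\cap Rux_i\subseteq A$.* Then $yx_i$ and $x_iy$ lie in $A$, since both lie in $B\cap Rux_i$.

*Case 2: $B\cap Rux_i\not\subseteq A$.* Since $C\subseteq(B:ux_i)$, maximality gives $(B:ux_i)=C$. Let $e_i$ be the $i$th unit vector. Moving $x_i$ to the right, term by term, gives
$$yx_i-\tau(x_i)y=h\,ux_i,\qquad h=\sum_t c_t\bigl(1-\sigma(\nu(g)-t,\,e_i)\bigr)x^t .$$
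The left side lies in $B$, so $h\in C$. Every exponent of $h$ is an exponent of $g$ other than $\nu(g)$. As $g$ is reduced, $(*)$ gives $h=0$. Thus $yx_i=\tau(x_i)y$.

Let $N=\sum x_iR=\sum Rx_i$, the sums being over the variables of Case 1. Any $r\in R$ can be written as $r'+r''$, where $r'$ is a series in the variables of Case 2 and $r''\in N$. By Case 2, applied term by term, $yr'=\tau(r')y$. By Case 1, $yr''\in yN\subseteq A$ and $\tau(r'')y\in Ny\subseteq A$. Hence $yr\equiv\tau(r)y\pmod A$. ∎

**Proof of Theorem A.** (1) Apply Theorem B to primes $P\subsetneq Q$. The resulting $y\in Q\setminus P$ is normal modulo $P$.

(2) Let the link be given by $(P\cap Q)/A$, and apply Theorem B with $B=P\cap Q$. Since $yQ+Py\subseteq PQ\subseteq A$, we get
$$\tau(Q)\,y\subseteq A\qquad\text{and}\qquad y\,\tau^{-1}(P)\subseteq A .$$
By Goldie's theorem, a nonzero ideal of a prime noetherian ring contains a regular element. Since $y\notin A$, torsionfreeness forces $\tau(Q)\subseteq P$ and $\tau^{-1}(P)\subseteq Q$. Hence $\tau^{-1}(P)=Q$. In particular $R/P\cong R/Q$, so Goldie rank is constant on cliques. ∎

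The clause "consequently" in (1) is the textbook fact that a noetherian ring with normal separation satisfies the strong second layer condition [GW, 12.17]. For completeness we recall the argument.

If the condition fails on the right, there are primes $P\subsetneq Q$ and a finitely generated faithful right $R/P$-module $M$ with an essential submodule killed by $Q$. Take $y\in Q\setminus P$ normal modulo $P$. The essential submodules $K_m=\{v\in M:vy^m=0\}$, $m\ge1$, stabilize, so $My^m\cap K_m=0$ for large $m$. Then the submodule $My^m$ is zero, so $(Ry+P)^m\subseteq P$, a contradiction. The left side is symmetric.

## 3. The stratification

Call an automorphism *diagonal* if it acts on series by rescaling the variables.

**Lemma 2.** *A left ideal $C$ that is stable under a group $\Gamma$ of diagonal automorphisms is generated by finitely many $\Gamma$-eigenvectors.*

*Proof.* Let $g\in C$ be reduced, and suppose $\gamma\in\Gamma$ multiplies $x^{\nu(g)}$ by $\lambda$. Then $\gamma(g)-\lambda g=0$ by $(*)$. Now apply Lemma 1. ∎

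Put $S=\{s\in\mathbb Z^n:\sigma(s,t)=1\text{ for all }t\}$. A nonzero series is a $G$-eigenvector exactly when its exponents lie in one coset of $S$. Let $L=R[x_1^{-1},\dots,x_n^{-1}]$. Its centre $Z$ consists of the elements whose exponents all lie in $S$.

**Corollary 3** ([LW, 3.11–3.14]). *The maps $I\mapsto I\cap Z$ and $K\mapsto LK$ are inverse bijections between the ideals of $L$ and those of $Z$. Hence $Z$ is noetherian, and $\operatorname{Spec}L$ is homeomorphic to $\operatorname{Spec}Z$.*

*Proof.* The group $G$ acts on $L$ by inner automorphisms, so $I\cap R$ is $G$-stable. By Lemma 2 it is generated by $G$-eigenvectors $g$, and each $x^{-\nu(g)}g$ lies in $I\cap Z$. Thus $I=L(I\cap R)=L(I\cap Z)$.

Discarding the terms with exponents outside $S$ is a $Z$-linear projection $L\to Z$, so $LK\cap Z=K$. The bijections preserve inclusions and products, and the remaining claims follow. ∎

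For $w\subseteq\{1,\dots,n\}$, put $J_w=\sum_{i\in w}Rx_i$. Then $R/J_w$ is a $q$-commutative power series ring in the remaining variables. Let $L_w$ be its Laurent series ring and $Z_w$ the centre of $L_w$. The usual correspondence of primes under Ore localization [GW, Chapter 10] and Corollary 3 give homeomorphisms
$$\{P\in\operatorname{Spec}R: x_i\in P\Leftrightarrow i\in w\}\;\cong\;\operatorname{Spec}L_w\;\cong\;\operatorname{Spec}Z_w .$$
This is the stratification of [LW, 4.1].

If the $q_{ij}$ with $i<j$ are multiplicatively independent, then every $Z_w$ is a field. It is $k((x_i))$ when only the variable $x_i$ remains, and $k$ otherwise. So the primes of $R$ are exactly the completely prime ideals $J_w$. Those of height one are the $Rx_i$, so $R$ is a UFD in the sense of Chatters [LW, 4.10].

## 4. Catenarity without dualizing complexes

In [LW, Corollary 4.9], catenarity is deduced from normal separation by means of results of Chan, Wu, Yekutieli and Zhang on Auslander dualizing complexes. Lemma 2 allows a reduction to commutative algebra instead. We use a cocycle twist, a device applied to quantum affine spaces in [GL2].

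Let $T=k[[z_1,\dots,z_n]]$ be the commutative power series ring, with $G$ acting diagonally by the same scalars as on $R$. Lemmas 1 and 2 apply to $T$. For a proper ideal $I$ of $R$ or of $T$, put
$$d(I)=\dim k[z_1,\dots,z_n]/(z^s:s\in E(I)).$$
This function has three properties.

- For $\tau\in G$, we have $d(\tau(I))=d(I)$.
- We have $d(I\cap I')=\max\{d(I),d(I')\}$, because $E(I)+E(I')\subseteq E(I\cap I')\subseteq E(I)\cap E(I')$.
- For an ideal $I$ of $T$, we have $d(I)=\dim T/I$. Indeed, $\dim_kT/(I+(z_1,\dots,z_n)^m)$ counts the $s\notin E(I)$ of total degree less than $m$, so $T/I$ and the monomial quotient have the same Hilbert–Samuel function.

**Theorem C.** *If $P\subsetneq Q$ are primes of $R$ with no prime strictly between them, then $d(Q)=d(P)-1$. Hence $R$ is catenary, and $\operatorname{ht}P+d(P)=n$ for every prime $P$.*

*Proof.* **Step 1: $R$ and $T$ have the same $G$-stable ideals.** Write $\mathbb Z^n/S$ as a direct sum of cyclic groups with generators $\gamma_1,\dots,\gamma_m$. The bicharacter $\sigma$ descends to this quotient. Define a bicharacter $c$ on it by $c(\gamma_a,\gamma_b)=\sigma(\gamma_a,\gamma_b)$ for $a<b$, and $c(\gamma_a,\gamma_b)=1$ otherwise. Pulled back to $\mathbb Z^n$, it satisfies $c(s,t)/c(t,s)=\sigma(s,t)$.

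The rule $z^s*z^t=c(s,t)z^{s+t}$ defines an associative product on $T$ with $z_i*z_j=q_{ij}\,z_j*z_i$. Identify $R$ with $(T,*)$ via $x_i\mapsto z_i$. This only rescales monomials, so it respects exponents and the action of $G$.

If $g$ is a $G$-eigenvector, its exponents lie in one coset of $S$. So $r*g=\alpha(r)g$ and $g*r=\beta(r)g$ for certain diagonal automorphisms $\alpha,\beta$ of $T$. Hence $R*g=g*R=Tg$. By Lemma 2, the $G$-stable ideals of either ring are the finite sums of such sets. Products of these ideals also agree, since $g*g'\in k^\times gg'$ for eigenvectors $g,g'$.

Therefore $R$ and $T$ have the same *$G$-primes*. These are the proper $G$-stable ideals that contain a product of two $G$-stable ideals only when they contain one of the factors.

**Step 2: minimal primes.** Work in either ring. Let $I$ be a proper $G$-stable ideal with minimal primes $Q_1,\dots,Q_l$. The group $G$ permutes them, so $Q_j^\circ=\bigcap_{\tau\in G}\tau(Q_j)$ is a finite intersection. It is a $G$-prime with $d(Q_j^\circ)=d(Q_j)$.

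Some product of the $Q_j^\circ$, with repetitions, lies in $I$. So every $G$-prime containing $I$ contains some $Q_j^\circ$. If $Q_i^\circ\subseteq Q_j^\circ$, then $Q_j$ contains, and so equals, a conjugate of $Q_i$, whence $Q_i^\circ=Q_j^\circ$. Thus the $Q_j^\circ$ are exactly the minimal $G$-primes over $I$.

By Step 1, the set of values of $d$ on the minimal primes over $I$ is therefore the same in $R$ as in $T$.

**Step 3: the principal ideal theorem.** Factor out the variables lying in $P$. This changes neither $d(P)$ nor $d(Q)$, so we may assume that $P$ contains no variable.

A prime of $R$ containing no variable is $G$-stable. This follows from the identities $\tau_{e_i}(p)x_i=x_ip$ and $x_i\tau_{-e_i}(p)=px_i$, since each $x_i$ is normal. So $P$ is $G$-stable. Moreover, $Q\setminus P$ contains a $G$-eigenvector $y$: take a variable if $Q$ contains one, and otherwise use Lemma 2. By hypothesis, $Q$ is a minimal prime of $R$ over the $G$-stable ideal $I=P+Ty$.

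By Step 2, every minimal prime $\mathfrak p$ of $T$ over $P$ satisfies $\mathfrak p^\circ=P$ and $d(\mathfrak p)=d(P)$. In particular $\mathfrak p$ does not contain the eigenvector $y$.

Let $\mathfrak q$ be a minimal prime of $T$ over $I$. It is minimal over $\mathfrak p+Ty$ for some such $\mathfrak p$, so $\mathfrak q/\mathfrak p$ has height one by Krull's principal ideal theorem. The local domain $T/\mathfrak p$ is catenary, being a quotient of a commutative regular local ring [M, §17]. Hence
$$d(\mathfrak q)=d(\mathfrak p)-1=d(P)-1.$$
Step 2, applied to $I$, now gives $d(Q)=d(P)-1$.

It follows that every saturated chain between primes $P'\subseteq Q'$ of $R$ has length $d(P')-d(Q')$. Since $R$ is a domain and $d(0)=n$, the height formula follows too. ∎
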